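# Singular Papapetrou fields in Einstein space-times of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Papapetrou field of a Killing vector field $\xi$ is the 2-form $d\xi$. We study Einstein space-times, of any dimension $n\ge4$ and any cosmological constant, in which $\xi$ is non-null and $d\xi$ is singular, with principal null direction $k$. If $\xi$ is orthogonal to $k$, the cosmological constant vanishes and the metric is a Kaluza–Klein lift of null fields. Otherwise, and in particular if $\xi$ is timelike, we find all the solutions in which $k$ is aligned with the Weyl tensor. They are stationary Brinkmann waves, and products of a four-dimensional type III vacuum metric with a Ricci-flat Riemannian space. No alignment has to be assumed for $n=4$, simple alignment suffices for $n=5$, and multiple alignment suffices for $n\geq6$. Examples show that these hypotheses are sharp. In four dimensions the classification is explicit, and it contains two type III families missing from the list of Fayos and Sopuerta.

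## 1. Introduction

Most exact solutions of Einstein's equations have been obtained by assuming an isometry or a special form of the Weyl tensor [1]. A link between the two assumptions is the exterior derivative of a Killing vector field (KVF), which in vacuum is a source-free Maxwell field [2]. This *Papapetrou field* is either regular or singular, and its principal null directions can be compared with those of the curvature.

Fayos and Sopuerta [3] built a formalism on this comparison. Their main application was the singular case in four-dimensional vacuum, where they concluded that only Minkowski space and two classes of *pp* waves occur. That problem goes back to Debney [4]. The formalism was later extended to matter and to homothetic and conformal vectors [5–7], and applied to regular fields in type I vacua [8]. Mars and Senovilla [9] treated singular fields with a cosmological constant. They worked in four dimensions and assumed that the self-dual Weyl tensor is proportional to the square of the self-dual Papapetrou field, which forces type N or O. They obtained plane waves, stationary Brinkmann waves and, for a null KVF, the Siklos waves.

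In this paper we remove that assumption and pass to arbitrary dimension. The rôle of principal null directions is then played by the Weyl aligned null directions (WANDs) [10].

**Theorem.** *Let $g$ be a Lorentzian metric of dimension $n\ge4$ with $\mathrm{Ric}=\lambda g$. Let $\xi$ be a KVF of norm $N=\xi\cdot\xi\neq0$ whose Papapetrou field is singular, with principal direction $k$. The following holds locally on an open dense set.*

*(A) If $\xi\cdot k=0$, then $\lambda=0$ and $g$ is given by (6) and (7). Either $N$ is constant and the space of orbits is an arbitrary Einstein–Maxwell solution with a null field, or $k$ is a Kundt congruence. For $n=4$ the solutions are the plane waves and the type III metrics (28), (29).*

*(B) Let $\xi\cdot k\ne0$, as always happens when $\xi$ is timelike. Assume nothing more if $n=4$, that $k$ is a WAND if $n=5$, and that $k$ is a multiple WAND if $n\ge6$. Then $\lambda=0$, $k$ is a multiple WAND, and one of two cases occurs.*

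*(i) $g=N\,du^2+2\,du\,dv+G$ and $\xi=\partial_u$, where $G$ is a Ricci-flat Riemannian metric of dimension $n-2$ and $N$ is a harmonic function of $G$ without critical points.*

*(ii) $g$ is the direct product of a Ricci-flat Riemannian metric of dimension $n-4$ with the type III metric*

$$x\,du^2+2\,dv\,(du+w\,dx)-xw^2dx^2+\frac{(v-\varphi_{,x})^2+\varphi_{,y}^2}{P^2}\,(dx^2+dy^2). \tag{1}$$

*Here $P,\varphi,w$ are functions of $(x,y)$ satisfying, with $\Delta=\partial_x^2+\partial_y^2$,*

$$P^2\Delta\ln P=-x,\qquad \Delta\varphi=xw,\qquad P^2w_{,y}=2\varphi_{,y}, \tag{2}$$

*and $\xi$ is $\partial_u$ plus a parallel vector field of the Riemannian factor.*

*Conversely, all these metrics and KVFs satisfy the hypotheses.*

*(C) The conclusion of (B) fails for $n=5$ if the alignment is dropped, both with $\lambda=0$ and with $\lambda<0$. It fails for every $n\ge6$ if $k$ is only assumed to be a WAND.*

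The theorem shows that the list in [3] is incomplete. The simplest counterexample is (1) with $\varphi=w=0$ and $P^2=2x^3/3$. This is the type III solution of Robinson and Trautman [11], and $\xi=\partial_u$ has $d\xi=dx\wedge du$, which is singular. We claim no priority for the four-dimensional vacuum metrics themselves: (1) belongs to the class studied by Held [12] and Robinson [13], and (28) to the class of Kundt [14]. The new content is the classification for arbitrary $\lambda$ and $n$, and the degree of alignment it requires in each dimension.

Section 2 collects some basic facts. In section 3 we reduce the field equations without any alignment assumption. In section 4 we impose alignment and prove the rigidity statements in (B). Section 5 contains the integration in four dimensions and the examples for (C), and section 6 some final comments. The reduced field equations are derived in the appendix.

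## 2. Some preliminary facts

The signature is $(-,+,\dots,+)$, and vectors are identified with 1-forms. We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=R(X,Y)Z\cdot W$. All fields are smooth. When we distinguish cases according to the vanishing of a field, we work where it is non-zero or in the interior of its zero set. This is the origin of the open dense set in the theorem.

The Papapetrou field $F=d\xi$ satisfies

$$(\nabla_XF)(Y,Z)=2R(X,\xi,Y,Z),\qquad dN=F(\cdot,\xi),\qquad \nabla^aF_{ab}=-2R_{ab}\xi^a. \tag{3}$$

Hence $\Box N=-2\lambda N+\frac12F_{ab}F^{ab}$. The field is *singular* if $F=k\wedge p\neq0$, with $k$ null and $p$ orthogonal to $k$. For a null KVF these identities show that $F$ is always singular or zero, so the condition is no restriction. As in [3], we therefore take $N\ne0$.

In an Einstein space-time, $k$ is a WAND if $R(k,Y,k,Z)=0$ for all $Y,Z\perp k$. It is a multiple WAND if $R(k,Y,Z,W)=0$ for all $Y,Z,W\perp k$.

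A singular $F$ annihilates $k$ and vanishes on pairs of vectors orthogonal to $k$. For $Y\perp k$ this gives $(\nabla_XF)(k,Y)=-F(\nabla_Xk,Y)=0$. By (3),

$$R(k,Y)\,\xi=0\qquad\text{for all }Y\perp k. \tag{4}$$

If $\xi\cdot k\neq0$, it follows that $k$ is a multiple WAND exactly when

$$R(k,Y)=0\qquad\text{for all }Y\perp k. \tag{5}$$

*For $n=4$, equation (5) holds automatically.* Indeed, the bivectors $k\wedge Y$ form a plane invariant under the Hodge dual, and the curvature operator of an Einstein metric commutes with the dual. By (4), both $R(k,Y)$ and its dual annihilate the non-null vector $\xi$, so they vanish.

For $n=4$ and $\lambda=0$, equation (5) says that $\Psi_0=\Psi_1=\Psi_2=0$. If also $\Psi_3=0$, then by (3) both $\nabla_XF$ and $\nabla_X{*F}$ annihilate $k$. Then $F$ and $*F$ annihilate $\nabla_Xk$, which must be parallel to $k$. So *the Petrov type is III whenever $k$ is not recurrent.*

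## 3. A formalism for space-times with a singular Papapetrou field

### 3.1. Case $\xi\cdot k=0$

Here $\xi$ is spacelike, $dN=(p\cdot\xi)\,k$ and $\Box N=-2\lambda N$. If $N$ is constant, then $\lambda=0$.

If $dN\ne0$, then $dN$ is null and Bochner's formula reduces to $|\nabla\nabla N|^2=0$. The Hessian of $N$ annihilates $k$, so its square is the sum of the squares of its components on $k^\perp/k$. These components therefore vanish. Thus $k$ is geodesic and free of expansion, shear and twist, that is, it is a Kundt congruence. Moreover $\Box N=0$, so again $\lambda=0$.

Now put $\xi=\partial_z$ and $N=f^2$, and write

$$g=h+f^2(dz+\mathcal A)^2,\qquad \mathcal F=d\mathcal A,\qquad df\wedge k=0,\qquad \mathcal F=k\wedge q,\quad q\cdot k=0. \tag{6}$$

Since $F=2f\,df\wedge(dz+\mathcal A)+f^2\mathcal F$, the conditions in (6) express that $F$ is singular, provided $df$ and $\mathcal F$ are not both zero. The standard Kaluza–Klein form of the vacuum equations, in terms of $h$, becomes

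$$\mathrm{Ric}(h)_{ab}=f^{-1}\nabla_a\nabla_bf+\tfrac12f^2\mathcal F_{ac}\mathcal F_b{}^c,\qquad \nabla^a(f^3\mathcal F_{ab})=0,\qquad \Box f=0. \tag{7}$$

For constant $f$ these are the Einstein–Maxwell equations for a null field in dimension $n-1$. This proves (A), except for the statement on $n=4$.

### 3.2. Case $\xi\cdot k\neq0$

Let $K=k/(\xi\cdot k)$ and $x=N$. By (3), $F=dx\wedge K$, and $\nabla x$ is spacelike and orthogonal to $K$. Define $A>0$ by $|dx|^2=A^{-2}$.

From $dF=0$ we get $K=du+w\,dx$ for some functions $u,w$. Then $d(\xi-x\,du)=0$, so $\xi=x\,du+dv$ for some function $v$. It follows that $\xi(u)=K(v)=1$, while $\xi(v)$, $\xi(x)$, $K(u)$ and $K(x)$ vanish.

The vector fields $K$ and $\nabla x$ commute with $\xi$, and the last equation in (3) reads

$$[\nabla x,K]+(\Box x)K-(\mathrm{div}K)\nabla x=-2\lambda\xi. \tag{8}$$

Hence $\xi$, $K$ and $\nabla x$ span an integrable distribution. Let $y^i$, $i=1,\dots,n-3$, be independent first integrals of it. In the coordinates $(u,v,x,y^i)$,

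$$\xi=\partial_u,\qquad K=\partial_v,\qquad A^2\nabla x=\mathcal D\equiv\partial_x+xw\,\partial_v-w\,\partial_u.$$

The orthogonal complement of the distribution is spanned by the $\partial_i$. Therefore

$$g=x\,du^2+2\,dv\,(du+w\,dx)+(A^2-xw^2)\,dx^2+\gamma_{ij}\,dy^idy^j, \tag{9}$$

with $A$, $w$ and $\gamma$ independent of $u$. Conversely, for any metric (9) the field $d\xi=dx\wedge du$ is singular.

A prime will denote $\partial_v$. With $\mu=\sqrt{\det\gamma}/A$, the $x$, $u$ and $v$ components of (8) give $\mu'=0$, $w'=-2\lambda A^2$ and $\mu_{,x}=0$. After a change of the $y^i$ we may take $\mu=1$, so

$$\det\gamma=A^2,\qquad w'=-2\lambda A^2. \tag{10}$$

Let $D$ be the covariant derivative of $\gamma$, and define

$$\alpha=\ln A,\qquad S=\tfrac12\gamma^{-1}\gamma',\qquad T=\tfrac12\gamma^{-1}\mathcal D\gamma,\qquad \omega=\frac{Dw}{2A}.$$

Then $\mathrm{tr}S=\alpha'$ and $\mathrm{tr}T=\mathcal D\alpha$. The remaining Einstein equations are (see the appendix)

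$$2\alpha''+\alpha'^2+\mathrm{tr}S^2-2|\omega|^2+4\lambda\mathcal D\alpha-4\lambda^2xA^2=0, \tag{11}$$

$$\mathcal D\alpha'+\mathrm{tr}(ST)-\alpha'\mathcal D\alpha+A\,D_i\omega^i=0, \tag{12}$$

$$D_j(T^j{}_i/A)-D_i(\mathrm{tr}T/A)=0, \tag{13}$$

$$R(\gamma)+A^{-2}\big[\mathrm{tr}T^2-(\mathrm{tr}T)^2\big]+4\lambda^2x^2A^2=(n-4)\lambda, \tag{14}$$

$$D_jS^{ji}-2D^i\alpha'-\alpha'D^i\alpha+S^{ij}D_j\alpha+A^{-2}\mathcal D(A\omega^i)-4\lambda xA\,\omega^i=0, \tag{15}$$

$$\mathrm{Ric}(\gamma)+x(S'+2\alpha'S+2\,\omega\otimes\omega)-A^{-1}DDA-A^{-2}\mathcal DT+2\lambda xT=\lambda I. \tag{16}$$

Equation (16) is an equation between endomorphisms. Equations (9)–(16) describe all the solutions with $\xi\cdot k\ne0$, aligned or not.

## 4. Study of the alignment conditions

Throughout this section $\xi\cdot k\ne0$. The *screen* is the orthogonal complement of $\xi$ and $K$. It is spanned by the unit vector $p=\mathcal D/A$ and the $\partial_i$. Since $dK=dw\wedge dx$,

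$$\nabla_KK=w'\,dx=-2\lambda A\,p. \tag{17}$$

### 4.1. The optical matrix

By the appendix, $K$ is a WAND exactly when

$$S'+S^2+2\lambda T=\omega\otimes\omega,\qquad S\omega=\alpha'\omega,\qquad \alpha'^2-\mathrm{tr}S^2=4\lambda^2xA^2. \tag{18}$$

Suppose this holds with $\lambda=0$. From $\nabla K=\frac12\mathcal L_Kg+\frac12dK$, the endomorphism $LX=\nabla_XK$ is

$$L\xi=LK=0,\qquad Lp=\alpha'p-\omega,\qquad L\partial_i=S\partial_i+\omega_i\,p. \tag{19}$$

This is the known optical structure of a null Maxwell field in higher dimensions [15].

If $\omega\ne0$, then $\omega$ is an eigenvector of $S$ with eigenvalue $\alpha'$. Since $\mathrm{tr}S^2=\alpha'^2$, the other eigenvalues vanish.

If $\omega=0$, then $S'=-S^2$, so the eigenvalues of $S$ are $s_j/(1+vs_j)$ with $s_j$ independent of $v$. The relation $(\mathrm{tr}S)^2=\mathrm{tr}S^2$ is then an identity between rational functions of $v$. Its leading term at infinity gives $r^2=r$, where $r$ is the rank of $S$.

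In both cases $S=a\,q\otimes q$ and $\omega=bq$, where $q$ is a unit vector and $a=\alpha'$. There are two possibilities.

If $L=0$, then $K$ is parallel and closed, and we may choose $w=0$. The metric is $x\,du^2+2\,du\,dv+G$, with $G$ independent of $u$ and $v$. It is Ricci-flat exactly when $G$ is Ricci-flat and $x$ is harmonic. This is case (i) of the theorem.

If $L\neq0$, let $\Pi$ be the plane spanned by $p$ and $q$, and put $Jq=p$, $Jp=-q$. Then

$$L=a+bJ\ \text{ on }\Pi,\qquad L=0\ \text{ on }\Pi^\perp,\qquad \rho\equiv a+ib=\frac1{v-v_0}, \tag{20}$$

with $v_0$ complex and constant along $K$. The last formula follows from $a'=b^2-a^2$ and $b'=-2ab$. These come from (18) and from the definition of $\omega$, since $w'=0$. In particular, $a$ is not constant on any segment of a ray.

Let $U$ be the orthogonal complement of $K$ and $\Pi$. Then $K\in U$, $K^\perp=U\oplus\Pi$ and $\ker L=U\oplus\langle\xi\rangle$. For a section $e$ of $U$ we have $K\cdot\nabla_Xe=-e\cdot LX=0$. Denote by $B_eX$ the $\Pi$-component of $\nabla_Xe$. It is tensorial in $e$, and $B_K=L$.

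The $\Pi$-block of $\nabla_XL$ is $X(a)+X(b)J$. Therefore $R(X,Y)K=(\nabla_XL)Y-(\nabla_YL)X$ gives

$$R(X,Y)K\cdot e=LX\cdot B_eY-LY\cdot B_eX\qquad\text{for all }X,Y, \tag{21}$$

$$R(X,e)K\cdot Z=-\big(LB_eX+e(a)X+e(b)JX\big)\cdot Z\qquad\text{for }X,Z\in\Pi. \tag{22}$$

### 4.2. The cosmological constant

*If $K$ is a multiple WAND, then $\lambda=0$.* Take $Y,Z,W\perp K$. By (5) and the first Bianchi identity, $R(Y,Z)K=0$. Evaluate the second Bianchi identity for $(K,Y,Z)$ on the pair $(K,W)$. By (5), it reduces to

$$R(Y,Z,\nabla_KK,W)=0.$$

If $\lambda\ne0$, equation (17) gives $R(Y,Z,p,W)=0$. Together with $R(K,p)=0$ this implies $\lambda=\mathrm{Ric}(p,p)=0$, a contradiction.

*If $n=5$ and $K$ is a WAND, then $\lambda=0$.* Suppose $\lambda\neq0$ and put $\varepsilon=\lambda xA^2\ne0$. The last equation in (18) reads $\det S=2\lambda\varepsilon$. So $\mathrm{tr}S$ is not an eigenvalue of the $2\times2$ matrix $S$, and hence $\omega=0$. By (10), $w$ and $A$ then depend only on $(v,x)$.

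Put $a=\alpha'$ and $\sigma=a'+a^2$. We have $\varepsilon'=2a\varepsilon$, and any function $\phi(v,x)$ satisfies $\mathcal D\phi'=(\mathcal D\phi)'+2\varepsilon\phi'$. From $2\lambda T=-S'-S^2$ and the Cayley–Hamilton theorem,

$$2\lambda\big[a\,\mathrm{tr}T-\mathrm{tr}(ST)\big]=-(\det S)'-a\det S=-6\lambda\varepsilon a.$$

The trace of (18) and equation (12) therefore give

$$2\lambda\mathcal D\alpha=4\lambda\varepsilon-\sigma,\qquad \mathcal Da=-3\varepsilon a. \tag{23}$$

Differentiating the first equation with respect to $v$ yields $\sigma'=18\lambda\varepsilon a$. From (23) we also obtain

$$\mathcal D\sigma=-\varepsilon(\sigma+11a^2),\qquad \mathcal D\sigma'=\varepsilon\sigma'-24\varepsilon a\sigma,\qquad \lambda\mathcal D(\varepsilon a)=\varepsilon a\,(\lambda/x-\sigma+\lambda\varepsilon).$$

Applying $\mathcal D$ to $\sigma'=18\lambda\varepsilon a$ thus gives $a(\sigma+3\lambda/x)=0$. Where $a\ne0$ this forces $\sigma'=0$, which is impossible. Hence $a=0$ and $\mathcal D\alpha=2\varepsilon$.

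Now $S$ is trace-free, and it is divergence-free by (15). So on each surface of constant $(u,v,x)$ it is the real part of a holomorphic quadratic differential. Its norm there is a non-zero constant, so $\gamma$ is flat.

Since $\mathcal D^2\alpha=2\lambda A^2+8\varepsilon^2$, the trace of (16) becomes $\lambda x^2A^2=-1$. This gives $\mathcal D\alpha=-1/x$, whereas $\mathcal D\alpha=2\varepsilon=-2/x$. The contradiction proves the claim.

### 4.3. Simple alignment in five dimensions

*If $n=5$ and $K$ is a WAND, it is a multiple WAND.* We know that $\lambda=0$, and we may assume $L\ne0$. As in [16], the idea is to extract algebraic conditions from the Bianchi identities.

Let $e$ be a unit screen vector orthogonal to $\Pi$, and let $m_1$, $m_2=Jm_1$ be an orthonormal basis of $\Pi$. For $Y\perp K$, the 2-form $R(K,Y)$ annihilates $\xi$ and $K$, by (4) and the WAND condition. So we must show that the screen tensor $\Psi(Y,Z,W)=R(K,Y,Z,W)$ vanishes. It is trace-free and obeys the cyclic identity. We use twice that the curvature tensor is divergence-free.

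First, $R(\cdot,K,K,\cdot)$ is a multiple of $K\otimes K$, and $K$ is geodesic. For a screen vector $W$, the divergence of $R(\cdot,K,K,W)=0$ is therefore

$$\sum_i\big[\Psi(W,m_i,Lm_i)-\Psi(m_i,Lm_i,W)\big]=0.$$

With $\psi_i=\Psi(m_i,m_1,m_2)$, the choices $W=m_1,m_2,e$ give

$$a\psi_2+3b\psi_1=0,\qquad a\psi_1-3b\psi_2=0,\qquad b\,\Psi(e,m_1,m_2)=0. \tag{24}$$

Hence $\psi_i=0$. Since $\Psi$ is trace-free, $R(K,e)e=0$.

The remaining components are contained in the trace-free endomorphism $M$ of $\Pi$ defined by $MX\cdot Z=\Psi(Z,X,e)$. The cyclic identity gives $\Psi(e,X,Y)=MX\cdot Y-MY\cdot X$.

Next take the divergence of $R(\cdot,e,K,e)=0$. With $B=B_e|_\Pi$ it reads

$$\sum_i\big[\Psi(e,m_i,Bm_i)+R(m_i,e,Lm_i,e)+\Psi(Bm_i,m_i,e)\big]=0.$$

The middle sum equals $-a\,\mathrm{Ric}(e,e)=0$. Hence $2\,\mathrm{tr}(M^TB)=\mathrm{tr}(MB)$.

Write $B=\beta_0+\beta J+B_s$, with $B_s$ symmetric and trace-free. By (22) and $\mathrm{tr}M=0$,

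$$M=\nu J-LB_s,\qquad \nu=-\big(a\beta+b\beta_0+e(b)\big).$$

The trace relation and the last equation in (24) become

$$6\nu\beta=a\,\mathrm{tr}B_s^2,\qquad b\nu=0. \tag{25}$$

If $b\ne0$, then $\nu=0$ and $a\,\mathrm{tr}B_s^2=0$. If $b=0$, then $\nu=-a\beta$ and $a(6\beta^2+\mathrm{tr}B_s^2)=0$. Since $a\ne0$ on a dense set, $M=0$ in both cases. Thus $\Psi=0$.

### 4.4. The splitting of the space-time

Let $n$ be arbitrary, let $K$ be a multiple WAND, and let $L\ne0$. We shall construct a parallel spacelike distribution of rank $n-4$.

By (5), the left-hand sides of (21) and (22) vanish. Equation (21) shows that $B_e$ vanishes on $\ker L$ and that $L^TB_e$ is symmetric on $\Pi$. Equation (22) shows that $B_e$ commutes with $J$. So $L^TB_e$ is a multiple of the identity on $\Pi$, and $B_e$ is a multiple of $L=B_K$.

It follows that $E=\{e\in U: B_e=0\}$ is a complement of $K$ in $U$. It is spacelike and has rank $n-4$.

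For a section $e$ of $E$, the vector $\nabla_Xe$ lies in $U=E\oplus\langle K\rangle$. Let $\eta_e(X)K$ be its component along $K$. We must show that $\eta_e=0$. The $\Pi$-component of $R(X,Y)e$ is given by

$$R(X,Y,e,Z)=\eta_e(Y)\,LX\cdot Z-\eta_e(X)\,LY\cdot Z,\qquad Z\in\Pi. \tag{26}$$

We consider the four kinds of direction in turn.

*The direction $K$.* Taking $Y=K$ and $X\in\Pi$ in (26), and using (5), gives $\eta_e(K)=0$.

*The direction $\xi$.* The flow of $\xi$ preserves $E$, and $\nabla_e\xi=0$ because $e$ is orthogonal to $K$ and $p$. So $\nabla_\xi e=[\xi,e]\in E$, that is, $\eta_e(\xi)=0$.

*Directions $Y\in\Pi$.* Compute $\mathrm{Ric}(Y,e)$ in a null frame containing $K$ and orthonormal bases $m_i$ of $\Pi$ and $e_j$ of $E$. The terms containing $K$ vanish by (5). The terms $R(e_j,Y,e,e_j)=R(e,e_j,e_j,Y)$ vanish by (26). What is left is

$$0=2a\,\eta_e(Y)-\eta_e(LY)=\eta_e(L^TY).$$

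As $L^T$ is invertible on $\Pi$, we get $\eta_e|_\Pi=0$.

*Directions $Y\in E$.* The same trace gives

$$0=\mathrm{Ric}(Y,e)=2a\,\eta_e(Y)+\sum_jR(e_j,Y,e,e_j). \tag{27}$$

Since $\nabla_K$ preserves $E$, we may take $e$, $Y$ and the $e_j$ parallel along $K$. Then $[K,Y]=0$, so $0=R(K,Y)e=\nabla_K\nabla_Ye$. Hence $\eta_e(Y)$ is constant along $K$.

Moreover $(\nabla_Y R)(e_j,K)=0$, by (5), because $\nabla_Ye_j\perp K$ and $LY=0$. The same holds with $Y$ and $e_j$ exchanged. The second Bianchi identity then gives $(\nabla_KR)(e_j,Y)=0$, so the sum in (27) is also constant along $K$. But $a$ is not constant, and therefore $\eta_e(Y)=0$.

Thus $E$ is parallel. By the local de Rham–Wu theorem [17], a parallel non-degenerate distribution splits the metric into a direct product. Here both factors are Ricci-flat.

The vectors $\nabla_X\xi$ lie in the plane of $K$ and $p$, which is orthogonal to $E$. So the $E$-component of $\xi$ is parallel, and the other component is a KVF of the four-dimensional factor with the same Papapetrou field. Conversely, any such product satisfies (5).

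We have shown that *under the hypotheses of (B), either case (i) holds, or the metric is the product of a Ricci-flat Riemannian space with a four-dimensional solution having $L\ne0$.*

## 5. Explicit solutions

### 5.1. Four dimensions

**Case $\xi\cdot k\ne0$, $L\neq0$.** Now $\gamma=A^2dy^2$, $w=w(x,y)$ and $b=w_{,y}/(2A^2)$. Equations (13) and (14) are identities, and (11) is contained in (20). Equations (12) and (15) read

$$\mathcal Da+b_{,y}=0,\qquad \mathcal Db-a_{,y}=0.$$

Together they say $(\mathcal D-i\partial_y)\rho=0$, that is, $xw=(\partial_x-i\partial_y)v_0$. The imaginary part of this equation gives $v_0=\varphi_{,x}+i\varphi_{,y}$ for a real function $\varphi$. The real part then gives $\Delta\varphi=xw$.

Integrating $\alpha'=\mathrm{Re}\,\rho$ we find $A^2=|v-v_0|^2/P^2$ with $P=P(x,y)$. The relation $b=\mathrm{Im}\,\rho$ becomes $P^2w_{,y}=2\varphi_{,y}$.

It remains to impose (16), which is

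$$xA^2(a^2+3b^2)=(\mathcal D^2+\partial_y^2)\alpha.$$

The function $\ell=\ln(v-v_0)$ is annihilated by $\mathcal D-i\partial_y$, and $[\mathcal D,\partial_y]\ell=-xw_{,y}\rho$. Hence $(\mathcal D^2+\partial_y^2)\,\mathrm{Re}\,\ell=2xA^2b^2$. Since $\alpha=\mathrm{Re}\,\ell-\ln P$, equation (16) reduces to $P^2\Delta\ln P=-x$.

We have obtained (1) and (2). The type is III because $K$ is not recurrent. This completes the proof of (B).

**Case $\xi\cdot k=0$.** The metric $h$ in (6) is three-dimensional. There is a function $u$ with $du\propto k$ and $\Box u=0$. If $df\ne0$ we take $u=f$, and if $f$ is constant we take a potential of $*\mathcal F$.

The congruence $\nabla u$ is then non-expanding, so $h=dx^2+2\,du\,(dv+W\,dx+H\,du)$ in suitable coordinates. We have $f=f(u)$, and the Maxwell equations give $\mathcal F=j(u)\,dx\wedge du$.

The $vx$ and $xx$ components of (7) are $W_{,vv}=0$ and $W_{,vx}=\frac12W_{,v}^2$. So $W_{,v}$ is either $0$ or $-2/(x-x_0(u))$. A shift of $x$, followed by a change $v\to\Omega^2v+v_1(u,x)$, brings the metric to the form

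$$g=dx^2+2\Omega^2du\,(dv+H\,du)+f^2(dz+jx\,du)^2,\qquad \Omega=1\ \text{ or }\ \Omega=x. \tag{28}$$

With $\theta=f_{,u}/f$ and $c=f_{,uu}/f+\frac12f^2j^2$, the remaining equations are

$$H_{,vv}=\Omega_{,x}^2,\qquad H_{,vx}=-\theta\,\Omega_{,x}/\Omega,\qquad -(\Omega^2H_{,x})_{,x}=c+\theta H_{,v}.$$

For $\Omega=1$, a reparametrization of $u$ and a rescaling of $v$ remove the term of $H$ linear in $v$. Then $H=-\frac12cx^2+c_1(u)x+c_0(u)$, and $g$ is a plane wave, possibly flat.

For $\Omega=x>0$, the general solution up to a shift of $v$ is

$$H=\tfrac12(v-\theta\ln x)^2-(c+\theta^2)\ln x+\frac{c_1(u)}{x}+c_0(u). \tag{29}$$

The functions $f>0$, $j$, $c_0$ and $c_1$ of $u$ are arbitrary, with $(\theta,j)\ne(0,0)$. Here $k$ is not recurrent, so the type is III. This completes the proof of (A).

Altogether, *a four-dimensional Einstein space-time with a non-null KVF whose Papapetrou field is singular has $\lambda=0$. It is locally a stationary pp wave, a plane wave, or one of the type III metrics (1) and (28)–(29).*

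### 5.2. Three examples in higher dimensions

**No alignment, $\lambda=0$.** For $n\ge5$ and $v>0$, take

$$g=x\,du^2+2\,du\,dv+v\,dx^2+\sum_{i=1}^{n-3}v^{2q_i}(dy^i)^2,\qquad \sum q_i=\tfrac12,\quad \sum q_i^2=\tfrac34. \tag{30}$$

For $n=5$ the exponents are $q_i=(1\pm\sqrt5)/4$. Here $w=T=0$, $A^2=v$ and $S=\mathrm{diag}(q_i)/v$, and equations (10)–(16) follow at once. Since $\mathrm{tr}S^2\ne\alpha'^2$, $K$ is not a WAND.

**No alignment, $\lambda<0$.** Let $n=5$, $\lambda=-1$, $x<0$ and $\zeta=v/\sqrt{-x}$. Take

$$A=-\frac1{2x},\qquad w=\frac{v}{2x^2},\qquad \gamma=A\big(e^{\sqrt6\,\zeta}(dy^1)^2+e^{-\sqrt6\,\zeta}(dy^2)^2\big).$$

Then $\mathcal D\zeta=0$, $\alpha'=\omega=S'=0$, $\mathrm{tr}S^2=-3/x$ and $T=-I/(2x)$. Equation (11) reads $(-3+4-1)/x=0$. Equations (14) and (16) both read $-2+1=-1$, and the others are trivial.

Put $x=-e^{2s}$ and $t=u+e^{-s}\zeta$, and rescale the $y^i$. The metric becomes the homogeneous space-time

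$$g=-(e^sdt-2\,d\zeta)^2+ds^2+d\zeta^2+e^{-2s}\big(e^{\sqrt6\,\zeta}(dy^1)^2+e^{-\sqrt6\,\zeta}(dy^2)^2\big). \tag{31}$$

Its timelike KVF $\partial_t$ has a singular Papapetrou field, although $\lambda\ne0$. Products with hyperbolic spaces give examples for every $n\ge7$.

**Simple alignment, $n=6$.** The last example uses a torus with a holomorphic modulus, an idea taken from [18]. For $x,v>0$, let

$$g=x\,du^2+2\,du\,dv+\frac{2v^2}{x^3}(dx^2+dy^2)+\frac{(dz_1-y\,dz_2)^2}{x}+x\,dz_2^2. \tag{32}$$

Here $w=0$, $A^2=2v^2/x^3$, and $\gamma$ is a left-invariant metric on the Heisenberg group. In the coframe $(dy,\ dz_1-y\,dz_2,\ dz_2)$,

$$S=\frac{\mathrm{diag}(1,0,0)}{v},\qquad T=\frac{\mathrm{diag}(-3,-1,1)}{2x},\qquad \mathrm{Ric}(\gamma)=\frac{\mathrm{diag}(-1,1,-1)}{2x^2A^2}.$$

Diagonal invariant tensors on this group are divergence-free. Substitution then shows that (10)–(16) and (18) hold with $\lambda=0$, so $K$ is a WAND.

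For a unit vector $e$ along $\partial_{z_1}$ we have $p\cdot\nabla_ee=-(Te\cdot e)/A\ne0$. Thus $B_ee\ne0$, and by (21) $K$ is not a multiple WAND. Adding flat directions gives examples for all $n\ge6$. This proves (C).

## 6. Remarks and conclusions

In four dimensions a singular Papapetrou field of a non-null KVF is automatically aligned with the curvature, and it excludes a cosmological constant. The condition on the Weyl tensor used in [9] discards exactly the two type III families. In higher dimensions alignment is a real restriction. Once it is imposed with $\xi\cdot k\ne0$, every solution in which $K$ is not parallel is a direct product with a four-dimensional one.

Some parts of the problem are reduced here but not integrated. For $n\ge5$ and $\xi\cdot k=0$, the solutions of constant norm are in correspondence with all null Einstein–Maxwell fields in dimension $n-1$, whose general solution is not known. The solutions with $\xi\cdot k\ne0$ that lie outside (B) are governed by (9)–(16), and we have only given examples of them. We do not know whether any of them has $\lambda>0$.

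## Appendix. The field equations for the metric (9)

The hypersurfaces $x=\mathrm{const}$ have unit normal $\mathcal D/A$, lapse $A$ and induced metric $\hat g=x\,du^2+2\,du\,dv+\gamma$. The non-zero components of the Ricci tensor of $\hat g$ are

$$\hat R_{vv}=-\alpha''-\mathrm{tr}S^2,\qquad \hat R_{vi}=D_jS^j{}_i-D_i\alpha',\qquad (\hat R^i{}_j)=\mathrm{Ric}(\gamma)+x(S'+\alpha'S).$$

The corresponding components of the Hessian of $A$ are $A''$, $D_iA'-S^j{}_iD_jA$ and $DDA-xA'S$.

The second fundamental form is $\mathcal K/A$, where

$$\mathcal K=\tfrac12\mathcal L_{\mathcal D}\hat g=\tfrac12du^2-w'dv^2-2A\,\omega_i\,dv\,dy^i+T_{ij}\,dy^idy^j.$$

As an endomorphism, with $Z=\partial_u-x\partial_v$,

$$\mathcal K\partial_u=\tfrac12\partial_v,\qquad \mathcal K\partial_v=-w'Z-A\omega,\qquad \mathcal K\partial_i=-A\omega_iZ+T\partial_i.$$

Hence

$$\mathrm{tr}\mathcal K=xw'+\mathcal D\alpha,\qquad \mathrm{tr}\mathcal K^2=x^2w'^2-w'-2xA^2|\omega|^2+\mathrm{tr}T^2.$$

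The tangential part of the space-time Ricci tensor is

$$R^a{}_b=\hat R^a{}_b-A^{-1}\hat\nabla^a\hat\nabla_bA-A^{-2}\big(\mathcal L_{\mathcal D}\mathcal K^a{}_b+xw'\mathcal K^a{}_b\big).$$

The $(u,v)$, $(i,v)$ and $(i,j)$ components of $\mathcal L_{\mathcal D}\mathcal K^a{}_b$ are, respectively,

$$-\mathcal Dw'-2A^2|\omega|^2,\qquad -\mathcal D(A\omega^i)-xw'A\omega^i,\qquad \mathcal DT^i{}_j-2xA^2\omega^i\omega_j.$$

With (10), these give (11), (15) and (16). The contracted Codazzi equation

$$\hat\nabla_a(\mathcal K^a{}_b/A)=\hat\nabla_b(\mathrm{tr}\mathcal K/A)$$

gives (12) for $b=v$ and (13) for $b=i$. The contracted Gauss equation

$$\hat R+A^{-2}\big[\mathrm{tr}\mathcal K^2-(\mathrm{tr}\mathcal K)^2\big]=(n-2)\lambda$$

becomes (14) after using (11). The components of $\mathrm{Ric}=\lambda g$ along $\xi$ are equivalent to (8), so no equation is left out.

Finally, the uncontracted Gauss and Codazzi equations give

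$$R(\partial_i,K,K,\partial_j)=-(S'+S^2+2\lambda T-\omega\otimes\omega)_{ij},\qquad R(\partial_i,K,K,p)=\pm(S\omega-\alpha'\omega)_i.$$

If these vanish, so does $R(p,K,K,p)$, because $\mathrm{Ric}(K,K)=0$. This gives the first two conditions in (18). The third is (11) minus twice the trace of the first.
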